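\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\BB{\mathcal{B}}
\def\DD{\mathcal{D}}
\def\NN{\mathcal{N}}
\def\QQ{\mathcal{Q}}
\def\Sc{\mathcal{S}}
\def\Id{\operatorname{Id}}
\def\supp{\operatorname{supp}}
\begin{document}
\title[Curvature integrals under uniform limits]{Curvature integrals under uniform limits of metrics with scalar curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the total scalar curvature is not upper semicontinuous under uniform convergence of metrics of positive scalar curvature, and that Dini's condition on the modulus of continuity is the exact threshold. We then determine all polynomial curvature integrals which remain bounded under such limits.
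\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $m\ge3$. All metrics in this paper are smooth. Let $\tau_g$ be the scalar curvature and let $dv_g$ be the Riemannian measure of a metric $g$. The {\it scalar curvature measure} is
$$\Sc(g):=\tau_g\,dv_g\,;$$
its total mass is the {\it total scalar curvature}. We write $s_\pm:=\max(\pm s,0)$.

Although $\tau_g$ involves two derivatives of $g$, some information about it survives in the uniform topology. Assertion (1) below is due to Gromov \cite{Gr14}; see Bamler \cite{Ba16} for a second proof. Assertion (2) is due to Lohkamp \cite{Lo99}.

\begin{theorem}\label{thm1.1}
Let $g$ be a metric on $M$ and let $\kappa\in C^\infty(M)$.
\begin{enumerate}
\item If $g_i\to g$ uniformly and if $\tau_{g_i}\ge\kappa$, then $\tau_g\ge\kappa$.
\item If $\tau_g\ge\kappa$, there are metrics with $g_i\to g$ and $\tau_{g_i}\to\kappa$ uniformly.
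\end{enumerate}
\end{theorem}

Hamanaka \cite{Ha22} studied the integral counterpart of Assertion (1). Suppose that $g_i\to g$ and that $\tau_{g_i}\ge0$. Does it follow that
\begin{equation}\label{eqn1.a}
\limsup_{i\to\infty}\int_M\tau_{g_i}dv_{g_i}\le\int_M\tau_gdv_g\ ?
\end{equation}
He proved results of this type for convergence in $W^{1,s}$ with $s$ large, and raised the problem of identifying the weakest topology in which they hold. The natural candidate, in view of Theorem \ref{thm1.1}, is the uniform topology. We shall see that it is too weak, and we shall find how much more continuity is needed.

A {\it modulus} is a continuous non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$ such that $\omega(r)/\sqrt r$ is non-increasing. Using a fixed finite atlas, we set
$$\|h\|_\omega:=\sup|h|+\sup_{x\ne y}\frac{|h(x)-h(y)|}{\omega(|x-y|)}$$
for a tensor field $h$. We say that $\omega$ is {\it Dini} if $\int_0^1r^{-1}\omega(r)dr<\infty$. The H\"older moduli are Dini. A modulus which behaves like $|\log r|^{-\alpha}$ near $0$ is Dini precisely when $\alpha>1$. Our main result is:

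\begin{theorem}\label{thm1.2}
Let $g$ be a metric on $M$ and let $\omega$ be a modulus.
\begin{enumerate}
\item Suppose that $\omega$ is Dini. Let $g_i\to g$ uniformly, with $\|g_i\|_\omega$ and $\int_M(\tau_{g_i})_-dv_{g_i}$ bounded. Then $\int_M|\tau_{g_i}|dv_{g_i}$ is bounded, and for every continuous $\varphi\ge0$,
$$\limsup_{i\to\infty}\int_M\varphi\,\tau_{g_i}dv_{g_i}\le\int_M\varphi\,\tau_gdv_g\,.$$
\item Suppose that $\omega$ is not Dini. Let $\nu$ be any finite non-negative Borel measure on $M$. There are metrics $g_i$ such that
$$\|g_i-g\|_\omega\to0,\qquad\tau_{g_i}\ge\tau_g-\tfrac1i,\qquad\Sc(g_i)\to\Sc(g)+\nu\ \text{ weakly}.$$
\item Suppose that $\omega$ is not Dini. Let $\kappa$ be any real number. There are metrics $g_i$ such that
$$\|g_i-g\|_\omega\to0\quad\text{and}\quad\int_M(\kappa-\tau_{g_i})_+dv_{g_i}\to0\,.$$
\end{enumerate}
\end{theorem}

By Assertion (2), every metric of positive scalar curvature is a uniform limit of metrics of positive scalar curvature whose total scalar curvature tends to $+\infty$. Thus (\ref{eqn1.a}) fails in the uniform topology. By Assertion (1), it holds under any common H\"older or Dini bound, with no assumption on the derivatives of the metrics. Assertions (1) and (3) show that the same threshold decides whether the hypothesis $\tau_{g_i}\ge\kappa$ of Gromov's theorem may be violated by an error which tends to zero in $L^1$.

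Combining Assertion (2) with Theorem \ref{thm1.1} (2) identifies all possible limits in the uniform topology. If $\kappa\le\tau_g$ is smooth, then the weak limits of $\Sc(g_i)$ along sequences with $g_i\to g$ uniformly and $\tau_{g_i}\ge\kappa-\frac1i$ are exactly the finite measures which dominate $\kappa\,dv_g$.

The same question can be asked for other curvature integrals. A {\it local invariant} $P$ is a finite linear combination of complete contractions of tensor products of the curvature tensor and its covariant derivatives. By Weyl's theorem \cite{We46}, these are all the $O(m)$ invariant polynomials in these tensors. Let $E_m$ be the Chern-Gauss-Bonnet integrand if $m$ is even and let $E_m:=0$ if $m$ is odd. Set
$$\NN_\varepsilon(g):=\{\tilde g:\ |\tilde g-g|_g<\varepsilon\ \text{ and }\ \tau_{\tilde g}>\tau_g-\varepsilon\}\,.$$

\begin{theorem}\label{thm1.3}
Let $P$ be a local invariant in dimension $m\ge3$. The following conditions are equivalent:
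\begin{enumerate}
\item The functional $\tilde g\mapsto\int_MP(\tilde g)dv_{\tilde g}$ is continuous in the uniform topology.
\item This functional is bounded on $\NN_\varepsilon(g)$ for some metric $g$ and some $\varepsilon>0$.
\item $P=c_0+c_1E_m+\operatorname{div}X$, where $c_0$ and $c_1$ are constants and where $X$ is a vector valued local invariant.
\end{enumerate}
\end{theorem}

Gilkey \cite{Gi75}, answering a question of Singer, determined the local invariants whose integral does not depend on the metric. Theorem \ref{thm1.3} replaces constancy by boundedness on a single set $\NN_\varepsilon(g)$; we deduce it from his result. The delicate case is $P=\tau$.

The Ricci flow methods of \cite{Ba16,BG19,Ha22} meet a logarithmic divergence in this problem. Along the flow, the total scalar curvature has derivative $\int_M(2|\operatorname{Ric}|^2-\tau^2)$, and uniform closeness of the initial data only bounds $|\tau|$ by a small multiple of $t^{-1}$. Our examples show that the divergence is real. We make a conformal change by the Newtonian potential of a measure which is spread over many scales. Its self-interaction, the effect studied by Brill and Lindquist \cite{BL63}, changes the total scalar curvature a little at each scale. Conformal factors concentrated on small sets were also used by Lee and Topping \cite{LT22}, for convergence of distance functions, and the replacement of a density by many small charges is familiar from homogenization \cite{CM82}.

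Such a conformal factor is far from $1$. However, our measure lies on a finite stage of a Cantor set, and we can absorb the factor into a diffeomorphism built from small dilations. Maps of this kind go back to Gehring and V\"ais\"al\"a \cite{GV73}, and the step is an elementary case of the quasiconformal Jacobian problem of David and Semmes \cite{DS90}.

The paper is organized as follows. In Section \ref{Sect2}, we study the scalar curvature in harmonic coordinates. In Section \ref{Sect3}, we construct the potentials and the diffeomorphisms. In Section \ref{Sect4}, we use them to create positive curvature and to remove negative curvature. We prove Theorem \ref{thm1.2} in Section \ref{Sect5} and Theorem \ref{thm1.3} in Section \ref{Sect6}.

\section{The scalar curvature in harmonic coordinates}\label{Sect2}

Let $\Delta:=\operatorname{div}\operatorname{grad}$. We sum over repeated indices. For a metric $g$ on an open subset of $\mathbb{R}^m$ with Christoffel symbols $\Gamma_{bc}^a$, set
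\begin{gather*}
\theta_c:=\Gamma_{ac}^a,\qquad\gamma^a:=g^{bc}\Gamma_{bc}^a,\qquad q:=g^{cd}\Gamma_{bc}^a\Gamma_{ad}^b,\\
N:=\partial_bg_{ac}\,\partial_ag_{bc}-\partial_ag_{ac}\,\partial_bg_{bc}
=\partial_b(g_{ac}\partial_ag_{bc}-g_{bc}\partial_ag_{ac}),\\
\QQ(g;\partial g):=|\theta|_g^2+|\gamma|_g^2-q+\tfrac12N\,.
\end{gather*}
Then $\QQ$ is a quadratic form in $\partial g$ whose coefficients are smooth functions of $g$. The coordinates are harmonic if and only if $\gamma=0$.

\begin{lemma}\label{lem2.1}
\ \begin{enumerate}
\item In harmonic coordinates, $\tau_g+\QQ(g;\partial g)=\partial_b\partial_cg^{bc}+\frac12N$.
\item There is $\varepsilon_m>0$ such that $\QQ(g;\partial g)\ge\frac18|\partial g|^2$ wherever $|g-\Id|\le\varepsilon_m$.
\end{enumerate}
\end{lemma}

\begin{proof} We start from
$$\tau_g=g^{bc}(\partial_a\Gamma_{bc}^a-\partial_b\theta_c+\theta_d\Gamma_{bc}^d-\Gamma_{bd}^a\Gamma_{ac}^d)\,.$$
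Suppose $\gamma=0$. The first term is $-\Gamma_{bc}^a\partial_ag^{bc}=2q$, the third vanishes, and the fourth is $-q$. Since $\partial_bg^{bc}=-g^{cd}\theta_d$, the second term is $\partial_b\partial_cg^{bc}-|\theta|_g^2$. This proves Assertion (1).

At a point where $g=\Id$, we have $\theta_c+\gamma^c=\partial_ag_{ac}$ and
$$q=\tfrac14\sum_{a,b,c}\big\{(\partial_cg_{ab})^2-(\partial_bg_{ac}-\partial_ag_{bc})^2\big\}
=-\tfrac14|\partial g|^2+\tfrac12N+\tfrac12|\theta+\gamma|^2\,.$$
Hence $\QQ=\frac14|\partial g|^2+\frac12|\theta-\gamma|^2$ there. Assertion (2) follows by continuity.
\end{proof}

\begin{lemma}\label{lem2.2}
Let $g_i$ and $g$ be metrics on an open ball $D\subset\mathbb{R}^m$ which lie within $\varepsilon_m$ of $\Id$ and for which the standard coordinates $y$ are harmonic. Assume that $g_i\to g$ uniformly and that $\int_D(\tau_{g_i})_-dy$ is bounded. Then $\tau_{g_i}$ is bounded in $L^1_{\rm loc}(D)$, and
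$$\limsup_{i\to\infty}\int_D\varphi\,\tau_{g_i}dy\le\int_D\varphi\,\tau_gdy\quad\text{for}\quad0\le\varphi\in C_c(D)\,.$$
\end{lemma}

\begin{proof} Let $\zeta\in C_c^\infty(D)$. Multiply the identity of Lemma \ref{lem2.1} (1) by $\zeta^2$ and integrate by parts. As $N$ is a divergence,
$$\int_D\zeta^2\big\{(\tau_{g_i})_++\tfrac18|\partial g_i|^2\big\}dy\le C+C\int_D|\zeta|\,|\partial g_i|\,dy$$
with $C$ independent of $i$. By the Cauchy-Schwarz inequality, $g_i$ is bounded in $W^{1,2}_{\rm loc}$ and $\tau_{g_i}$ is bounded in $L^1_{\rm loc}$. In particular, $\partial g_i\to\partial g$ weakly in $L^2_{\rm loc}$.

Since $g_i\to g$ uniformly, the divergence form of $N$ now shows that the right hand side of Lemma \ref{lem2.1} (1) converges in the sense of distributions. On the left hand side, we may replace $\QQ(g_i;\partial g_i)$ by $\QQ(g;\partial g_i)$ with an error which tends to zero in $L^1_{\rm loc}$. A non-negative quadratic form is weakly lower semicontinuous. The desired inequality follows for smooth $\varphi$. The $L^1_{\rm loc}$ bound extends it to continuous $\varphi$.
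\end{proof}

\section{Cantor measures, potentials, and diffeomorphisms}\label{Sect3}

Fix a modulus $\omega$ and a metric $g$ with distance function $d$. Note that $\omega(r)\ge\sqrt r$ for $r\le1$. In this section, $C$ denotes constants which depend only on $m$, and $C_g$ denotes constants which may also depend on $g$ and on the atlas.

Let $G(t):=t^{2-m}/\{(m-2)\operatorname{vol}(S^{m-1})\}$ be the Newtonian kernel; we identify a radial function on $\mathbb{R}^m$ with its profile. Fix a smooth radial function $\eta$ of integral $1$ which is positive for $t<1$ and which vanishes for $t\ge1$. Set
$$\beta:=G*\eta,\qquad k:=G-\beta,\qquad k_R(t):=R^{2-m}k(t/R)\,.$$
Then $-\Delta k=\delta_0-\eta$, $0\le k\le G$, $|k'|\le Ct^{1-m}$, and $k=0$ for $t\ge1$. Choose $t_0\in(0,1)$ so that $k\ge\frac12G$ on $(0,t_0]$.

Choose $R_0=R_0(g)\le1$ so that, in normal coordinates on any ball of radius $3R_0$, Riemannian and Euclidean distances agree up to a factor of $2$. The construction depends on
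$$x_0\in M,\qquad 0<R\le R_0,\qquad0<r\le t_0R/4,\qquad J\in\{0,1,2,\dots\}\,.$$
We use normal coordinates at $x_0$. Balls are closed Euclidean balls, and $2B$ is the ball with the same center as $B$ and twice the radius.

Fix an integer $L=L(m)>2$ so large that the unit ball contains $2L^{m-1}$ disjoint balls of radius $2/L$. Set
$$r_j:=rL^{-j},\qquad\omega_j:=\omega(r_j),\qquad\Sigma_j:=\omega_0+\dots+\omega_j,\qquad\mu_0:=r^{m-2}\omega(r)\,.$$
Then $\Sigma_j\to\infty$ if and only if $\omega$ is not Dini. By the definition of a modulus,
\begin{equation}\label{eqn3.a}
\omega_j\le\omega_i\le L^{(j-i)/2}\omega_j\quad\text{and}\quad\omega_i/r_i\le L^{-(j-i)/2}\omega_j/r_j\quad\text{for}\quad i\le j\,.
\end{equation}
Let $n_j$ be the least power of $2$ with $n_j\ge\mu_0/(r_j^{m-2}\omega_j)$. Then $n_0=1$, and $n_{j+1}/n_j$ is a positive integer which is at most $2L^{m-1}$.

Let $\BB_0$ consist of the ball $B_0$ of radius $r$ about the origin. Inside each $B\in\BB_j$, choose $n_{j+1}/n_j$ balls of radius $r_{j+1}$ whose doubles are disjoint and contained in $B$. These are the {\it children} of $B$, and together they form $\BB_{j+1}$. We stop at $\BB_J$. Let $A_B$ be $2B$ with the interiors of the doubles of the children of $B$ removed; thus $A_B=2B$ if $B\in\BB_J$. The sets $A_B$ cover $2B_0$.

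Choose a smooth function $0\le\rho\le C\omega_Jr_J^{-2}$ which is supported in the balls of $\BB_J$ so that the measure $\mu:=\rho\,dv_g$ gives each of them mass $\mu_0/n_J$. Then $\mu$ has total mass $\mu_0$ and
\begin{equation}\label{eqn3.b}
\tfrac12r_j^{m-2}\omega_j\le\mu(B)\le r_j^{m-2}\omega_j\quad\text{for}\quad B\in\BB_j\,.
\end{equation}
Define
$$U(x):=\int_Mk_R(d(x,y))d\mu(y),\qquad b(x):=R^{-m}\int_M\eta(d(x,y)/R)d\mu(y)\,.$$
These functions are smooth and non-negative, and their supports lie at distance less than $2R$ from $x_0$.

\begin{lemma}\label{lem3.1}
There is a constant $C_0=C_0(m)\ge1$ such that:
\begin{enumerate}
\item If $B\in\BB_j$, then $U\le C_0\Sigma_j$ and $|\nabla U|\le C_0\omega_j/r_j$ on $A_B$. The same estimates, with $j=0$, hold outside $2B_0$.
\item $U\ge\Sigma_J/C_0$ on $\supp\mu$.
\item $-\Delta U=\rho-b+e$, where $|e|\le C_g(U+R^{2-m}\mu_0)$.
\item $\int_M(U+|e|)dv_g+\big|\int_Mb\,dv_g-\mu_0\big|\le C_gR^2\mu_0$.
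\end{enumerate}
\end{lemma}

\begin{proof} Let $x\in A_B$ and let $B=B_j\subset\dots\subset B_0$ be the chain of ancestors of $B$. For $i<j$, the point $x$ lies in $2B_{i+1}$, so its Euclidean distance to $\supp\mu\cap(B_i\setminus B_{i+1})$ is at least $r_{i+1}$. By (\ref{eqn3.b}), this part of $\mu$ contributes at most $C\omega_i$ to $U(x)$ and at most $C\omega_i/r_i$ to $|\nabla U(x)|$. The same bounds, with $i=j$, hold for the part of $\mu$ in $B_j$. If $j<J$, this is because that part lies at distance at least $r_{j+1}$ from $x$; if $j=J$, it follows from the bound for $\rho$. We sum over $i$ and use (\ref{eqn3.a}). A point outside $2B_0$ has distance at least $r$ from $\supp\mu$. This proves Assertion (1).

Let $x\in\supp\mu$ lie in the balls $B_J\subset\dots\subset B_0$. Summing a geometric series and using $4r\le t_0R$, we obtain
$$k_R(d(x,y))\ge C^{-1}\sum_{j=0}^Jr_j^{2-m}\mathbf{1}_{B_j}(y)\,.$$
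Assertion (2) now follows from (\ref{eqn3.b}).

Write $t=d(x,y)$. Since $\Delta_xt=(m-1)/t+O(t)$,
$$-\Delta_xk_R(t)=\delta_y-R^{-m}\eta(t/R)+O(t^{2-m})\mathbf{1}_{t\le R}\,.$$
We integrate against $d\mu(y)$. Assertion (3) holds because $t^{2-m}\le C(k_R(t)+R^{2-m})$. Assertion (4) holds because $\int_{t\le R}t^{2-m}dv_g(x)\le CR^2$ and because the volume density in normal coordinates is $1+O(t^2)$.
\end{proof}

The potential $U$ may be large, but it varies little on each set $A_B$. The next result shows that a conformal factor with this property is almost invisible after a change of coordinates.

\begin{lemma}\label{lem3.2}
There is $\delta_m>0$ with the following property. Let $0<\delta\le\delta_m$ and let $f\ge-2$ be a smooth function on $M$. Assume that $|\nabla f|\le\delta\omega_j/r_j$ on $A_B$ for all $B\in\BB_j$ and $0\le j\le J$. Assume also that $|f|+r|\nabla f|\le\delta\omega_0$ outside $2B_0$. Then there is a diffeomorphism $F$ of $M$, equal to the identity outside $2B_0$, such that
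$$|F(x)-x|\le C\delta r\quad\text{and}\quad\|F_*(e^{2f}g)-g\|_\omega\le C_g\sqrt\delta\,.$$
\end{lemma}

\begin{proof} Let $B\in\BB_j$. Any two points of $A_B$ are joined in $A_B$ by a path of length at most $Cr_j$: follow the segment and go around the removed balls. So $f$ oscillates by at most $C\delta\omega_j$ on $A_B$. Let $f_B$ be one of the values of $f$ on $A_B$. Let $B^*$ be the parent of $B$, and put $f_{B_0^*}:=0$. The sets $A_B$ and $A_{B^*}$ share the sphere $\partial(2B)$. Consequently $t_B:=f_B-f_{B^*}$ satisfies
$$|t_B|\le C\delta\omega_j,\quad\text{and}\quad|f-f_{B^*}|\le C\delta\omega_j\ \text{ on }A_B\,.$$
For $j=0$, these bounds follow from the hypothesis outside $2B_0$.

Fix a smooth function $\chi$ which equals $1$ on the unit ball and has compact support in the open ball of radius $2$. Let $x_B$ be the center of $B$ and set
$$\Phi_B(x):=x_B+\exp\big\{t_B\chi((x-x_B)/r_j)\big\}(x-x_B)\,.$$
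Then $|D\Phi_B-\Id|+r_j|D^2\Phi_B|\le C\delta\omega_j$. If $\delta_m$ is small, $\Phi_B$ is a diffeomorphism which is supported in the interior of $2B$. On $B$, it is a dilation with ratio $e^{t_B}$. Let $\Phi_j$ be the product of the maps $\Phi_B$ for $B\in\BB_j$; their supports are disjoint. Define
$$F:=\Phi_0\circ\Phi_1\circ\dots\circ\Phi_J\,.$$
Clearly $|F(x)-x|\le C\delta\sum_j\omega_jr_j\le C\delta r$.

Let $x\in A_B$ with $B\in\BB_j$. The maps $\Phi_i$ with $i>j$ are the identity near $x$. If $j>0$, the point $\Phi_j(x)$ lies in $2B\subset B^*$, where $\Phi_{j-1}$ is a dilation. Its image lies in $2B^*$, which is contained in the next ancestor, and so on. The ratios telescope to give $DF(x)=e^{f_{B^*}}D\Phi_B(x)$. Thus the smooth matrix function $K:=e^{-f}DF$ satisfies
\begin{equation}\label{eqn3.c}
|K-\Id|+r_j|DK|\le C\delta\omega_j\quad\text{on}\quad A_B\,.
\end{equation}
The same estimate, with $j=0$, holds outside $2B_0$, where $K=e^{-f}\Id$.

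We claim that $|K(x)-K(y)|\le C\delta\omega(|x-y|)$. This is immediate from (\ref{eqn3.c}) if $|x-y|>r$. Suppose $r_{j+1}<|x-y|\le r_j$. If $j\le J$ and the segment from $x$ to $y$ meets some $B\in\BB_j$, then both points lie in $2B$, where $|K-\Id|\le C\delta\omega_j$. Otherwise the segment meets no set $A_B$ of generation greater than $j$, and $|DK|\le C\delta\omega_j/r_j$ along it. In both cases the claim follows from (\ref{eqn3.a}).

In coordinates,
$$F_*(e^{2f}g)-g=\{(K^{-1})^TgK^{-1}-g\}\circ F^{-1}+\{g\circ F^{-1}-g\}\,.$$
Since $f\ge-2$, the matrix $(DF)^{-1}=e^{-f}K^{-1}$ is bounded, so $F^{-1}$ has Lipschitz constant at most $C$. The first term therefore has norm at most $C_g\delta$. The second term is bounded by $C_g\delta$ and has Lipschitz constant at most $C_g$. Its increments are thus at most $C_g\min(\delta,|x-y|)\le C_g\sqrt\delta\,\omega(|x-y|)$.
\end{proof}

\section{Conformal deformations}\label{Sect4}

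Throughout this section, $\omega$ is not Dini. Set $p:=\frac{m+2}{m-2}$ and $c:=\frac{4(m-1)}{m-2}$. If $u>0$ and $\hat g:=u^{p-1}g$, then
\begin{equation}\label{eqn4.a}
u^p\tau_{\hat g}=-c\Delta u+\tau_gu,\qquad dv_{\hat g}=u^{p+1}dv_g\,.
\end{equation}
We shall apply Lemma \ref{lem3.2} with $f:=\frac2{m-2}\log u$, so that $\hat g=e^{2f}g$.

Call a finite measure $\nu\ge0$ {\it attainable at} $g$ if the conclusion of Theorem \ref{thm1.2} (2) holds for $\nu$. Weak convergence of non-negative measures on $M$ is metrizable, and the measures $\Sc(g_i)$ which occur become non-negative after adding a fixed multiple of $dv_{g_i}$. We may therefore use diagonal sequences. In particular, the set of measures attainable at $g$ is weakly closed.

\begin{lemma}\label{lem4.1}
If $x_0\in M$ and $\Lambda>0$, then $\Lambda\delta_{x_0}$ is attainable at every metric $g$.
\end{lemma}

\begin{proof} Fix $R$ and $r$ as in Section \ref{Sect3}. In this proof, $C$ may depend on $g$, $\omega$, $R$, and $r$, but not on $J$ or on the parameter $a\in(0,1]$ below.

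The doubles of the balls of $\BB_j$ have total volume at most $C(2/L)^j$. By Lemma \ref{lem3.1} (1), $U\le C(1+j)$ on the sets $A_B$ of generation $j$. Hence $U$ is bounded in $L^s$, independently of $J$, for every $s<\infty$. Let $W$ be the smooth solution of
$$-\Delta W=(1+U)^{p+1}-\frac1{\operatorname{vol}(M)}\int_M(1+U)^{p+1}dv_g,\qquad\min W=0\,.$$
The $W^{2,s}$ estimate for some $s>m$ gives $\|W\|_{C^1}\le C$. Set
$$u:=1+a(U+W)\ge1\,.$$
Then $0\le u^p-u\le Ca(1+U)^p$. By (\ref{eqn4.a}) and Lemma \ref{lem3.1} (3),
\begin{align*}
u^p(\tau_{\hat g}-\tau_g)&=-c\Delta u-\tau_g(u^p-u)\\
&\ge a\big\{c(1+U)^{p+1}-C(1+U)^p\big\}\ge-Ca\,.
\end{align*}
Thus $\tau_{\hat g}\ge\tau_g-Ca$. The same formulas and the $L^s$ bounds give
\begin{equation}\label{eqn4.b}
\Sc(\hat g)=u(-c\Delta u+\tau_gu)dv_g=\Sc(g)+ca^2U\mu+O(a),
\end{equation}
where the error is measured in total variation.

By Lemma \ref{lem3.1} (2), $\int_MUd\mu\ge\mu_0\Sigma_J/C_0$, which tends to $\infty$ with $J$. Choose $a=a_J$ so that $ca^2\int_MUd\mu=\Lambda$; then $a_J\to0$. By Lemma \ref{lem3.1} (1), the hypotheses of Lemma \ref{lem3.2} hold with $\delta=Ca_J$ for large $J$. Let $g_J:=F_*\hat g$. As $F$ moves points by at most $Ca_J$,
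$$\|g_J-g\|_\omega\le C\sqrt{a_J}\quad\text{and}\quad\tau_{g_J}\ge\tau_g-Ca_J\,.$$
By (\ref{eqn4.b}), a subsequence of $\Sc(g_J)=F_*\Sc(\hat g)$ converges weakly to $\Sc(g)+\nu_r$, where $\nu_r\ge0$ has mass $\Lambda$ and is supported in $2B_0$. So $\nu_r$ is attainable. We let $r\to0$ to complete the proof.
\end{proof}

We now reverse the sign of the potential. Fix $\kappa\in\mathbb{R}$ and set
$$\DD(g):=\int_M(\kappa-\tau_g)_+dv_g\,.$$

\begin{lemma}\label{lem4.2}
There is $\vartheta=\vartheta(m)\in(0,1)$ such that for every metric $g$ and every $\varepsilon>0$ there is a metric $\tilde g$ with $\|\tilde g-g\|_\omega\le\varepsilon$ and $\DD(\tilde g)\le(1-\vartheta)\DD(g)$.
\end{lemma}

\begin{proof} We may assume $\DD(g)>0$. Let $\psi:=\kappa-\tau_g$. Choose $\psi_0>0$ so that the set $Z:=\{\psi\ge\psi_0\}$ satisfies $\int_Z\psi\,dv_g\ge\frac12\DD(g)$. We fix a small $a>0$ and then let $R\to0$. All estimates below are uniform in $x_0\in Z$.

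Let $\lambda:=1/(2\max\eta)$. Given $x_0\in Z$, determine $r$ by the equation
\begin{equation}\label{eqn4.c}
ca\mu_0=\lambda\psi(x_0)R^m\,.
\end{equation}
Since $\mu_0=r^{m-2}\omega(r)\ge r^{m-3/2}$, we have $r/R\to0$, so Section \ref{Sect3} applies. Let $D$ be the open ball of radius $2R$ about $x_0$. By (\ref{eqn4.c}), for small $R$,
\begin{equation}\label{eqn4.d}
0\le cab\le\tfrac12\psi(x_0)\le\psi\quad\text{on}\quad D\,.
\end{equation}
Let $J$ be the largest integer with $aC_0\Sigma_J\le\frac12$. It exists as $a$ is small and $\Sigma_j\to\infty$. Since $\Sigma_{J+1}\le2\Sigma_J$, we have $aC_0\Sigma_J\ge\frac14$. Set $u:=1-aU$. By Lemma \ref{lem3.1},
$$\tfrac12\le u\le1\ \text{ on }M,\qquad u\le1-\frac1{4C_0^2}\ \text{ on }\supp\mu\,.$$
By (\ref{eqn4.a}) and Lemma \ref{lem3.1} (3),
\begin{align*}
(\kappa-\tau_{\hat g})dv_{\hat g}&=\big\{\kappa u^{p+1}-\tau_gu^2+cau(\rho-b+e)\big\}dv_g\\
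&=\big\{(\psi-cab)+cau\rho+\xi\big\}dv_g\,,
\end{align*}
where $\xi=O(aU+a|e|)$. By Lemma \ref{lem3.1} (4) and (\ref{eqn4.c}), $\int_D|\xi|dv_g=O(R^{m+2})$. The other two terms in braces are non-negative on $D$ by (\ref{eqn4.d}). Consequently
\begin{equation}\label{eqn4.e}
\begin{aligned}
\int_D(\kappa-\tau_{\hat g})_+dv_{\hat g}&\le\int_D\psi\,dv_g-ca\int_M(1-u)d\mu+O(R^{m+2})\\
&\le\int_D\psi\,dv_g-\frac{\lambda}{4C_0^2}\psi(x_0)R^m+O(R^{m+2})\,.
\end{aligned}
\end{equation}
Lemma \ref{lem3.2} applies with $\delta=C(m)a$. The metric $F_*\hat g$ agrees with $g$ outside a compact subset of $D$ and satisfies $\|F_*\hat g-g\|_\omega\le C_g\sqrt a$. As $F$ preserves $D$, it also satisfies (\ref{eqn4.e}).

Choose a maximal $4R$-separated subset $\{x_\alpha\}$ of $Z$. The corresponding balls $D$ are disjoint, and there are $O(R^{-m})$ of them. Let $\tilde g$ be the result of making the above change in each one. Since the changes have disjoint supports, $\|\tilde g-g\|_\omega\le2C_g\sqrt a$. This is at most $\varepsilon$ if $a$ was chosen small enough. The balls of radius $4R$ about the $x_\alpha$ cover $Z$, so for small $R$,
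$$\sum_\alpha\psi(x_\alpha)R^m\ge\DD(g)/C(m)\,.$$
Summing (\ref{eqn4.e}) over $\alpha$ yields $\DD(\tilde g)\le(1-2\vartheta)\DD(g)+O(R^2)$ with $\vartheta=\vartheta(m)>0$. The Lemma follows by taking $R$ small.
\end{proof}

\section{Proof of Theorem \ref{thm1.2}}\label{Sect5}

The Dini condition enters Assertion (1) through the following interior estimate; see \cite{DK17,Li17}. Consider equations $\partial_a(A^{ab}\partial_bv)=0$ on a ball whose coefficients have common ellipticity bounds and a common Dini modulus of continuity. Then the gradients of any uniformly bounded family of solutions are bounded and equicontinuous on compact subsets.

Let $x_0\in M$. Choose $g$-harmonic coordinates $y$ centered at $x_0$, as in \cite{DK81}, and a closed coordinate ball $D'$ on which $|g-\Id|\le\frac12\varepsilon_m$. Let $y_i$ solve $\Delta_{g_i}y_i=0$ in $D'$ with $y_i=y$ on $\partial D'$. The maps $y_i$ are smooth, and they are bounded by the maximum principle. Since $g_i\to g$ uniformly, the energy estimate gives $y_i\to y$ in $W^{1,2}$. By the interior estimate, $y_i\to y$ in $C^1$ on a smaller ball.

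For large $i$, the $y_i$ are therefore $g_i$-harmonic coordinates whose ranges contain a fixed ball $D$. The components of $g_i$ in the coordinates $y_i$ converge uniformly on $D$ to the components of $g$ in the coordinates $y$. Thus Lemma \ref{lem2.2} applies. If $\varphi\ge0$ is continuous and supported near $x_0$, then
$$(\varphi\circ y_i^{-1})\sqrt{\det g_i}\to(\varphi\circ y^{-1})\sqrt{\det g}$$
uniformly, with supports in a fixed compact subset of $D$. The two conclusions of Lemma \ref{lem2.2} now give the $L^1$ bound near $x_0$ and the desired inequality for $\varphi$. Assertion (1) follows by using a partition of unity.

Suppose that $\nu_1$ and $\nu_2$ are attainable at every metric. Take a sequence $g_i$ which attains $\nu_1$ at $g$, and for each $i$ take a sequence which attains $\nu_2$ at $g_i$. A diagonal sequence attains $\nu_1+\nu_2$ at $g$. By Lemma \ref{lem4.1}, all finite sums of positive point masses are attainable. These are weakly dense among the finite non-negative measures, which proves Assertion (2).

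Finally, let $\varepsilon>0$ and apply Lemma \ref{lem4.2} $n$ times, with tolerance $2^{-j}\varepsilon$ at step $j$. We obtain a metric $\tilde g$ with $\|\tilde g-g\|_\omega\le\varepsilon$ and $\DD(\tilde g)\le(1-\vartheta)^n\DD(g)$. This proves Assertion (3). \qed

\section{Invariance theory and the proof of Theorem \ref{thm1.3}}\label{Sect6}

Write a local invariant as a sum of homogeneous parts $P_w$, where $P_w(t^2g)=t^{-w}P_w(g)$. The {\it weights} $w$ are even. The invariants of weight $0$ are constant, and those of weight $2$ are the multiples of $\tau$. Call $P_w$ {\it null} if, on every closed $m$-manifold, its integral is independent of the metric. We need the following result of Gilkey \cite{Gi75}; see also \cite{Gi95}.

\begin{theorem}\label{thm6.1}
A null invariant is the sum of a constant multiple of $E_m$ and the divergence of a vector valued local invariant.
\end{theorem}

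Invariants of weight greater than $2$ are detected by a deformation at a single scale.

\begin{lemma}\label{lem6.2}
Let $P=P_0+\dots+P_w$, where $w\ge4$ and where $P_w$ is not null. Then $\int_MP\,dv$ is unbounded on $\NN_\varepsilon(g)$ for every $g$ and every $\varepsilon>0$.
\end{lemma}

\begin{proof} Let $\beta$ and $\eta$ be as in Section \ref{Sect3} and let $\sigma>0$ be small. For small $r$, define $R$ by $R^m=r^{m-2}$; then $r/R\to0$. Choose $n\ge R^{-m}/C_g$ disjoint balls of radius $R$ in $M$. On each one, let $t$ be the distance to the center and set
$$u:=1+\sigma\big\{\beta(t/r)-(r/R)^{m-2}\beta(t/R)\big\}\,.$$
This expression equals $1$ for $t\ge R$, so it extends by $1$ to a smooth function on $M$. We have $|u-1|+t|\partial_tu|\le C\sigma$, and hence
$$-\Delta u=\sigma\big\{r^{-2}\eta(t/r)-\eta(t/R)\big\}+O(\sigma)\ge-C_g\sigma\,.$$
By (\ref{eqn4.a}), we may fix $\sigma$ so that $g_r:=u^{p-1}g$ lies in $\NN_{\varepsilon/2}(g)$ for all small $r$.

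Let $x$ be normal coordinates at one of the centers, let $z:=x/r$, and let $D:=\{|z|\le\frac12\}$. As $r\to0$, the metric $r^{-2}g_r$ converges in $C^\infty(D)$, uniformly in the center, to
$$h:=(1+\sigma\beta)^{p-1}|dz|^2\,.$$
Since $-\Delta\beta=\eta>0$ on $D$, we have $\tau_h>0$ there.

As $P_w$ is not null, its Euler-Lagrange tensor is not identically zero. The components of this tensor are rational functions of a finite jet of the metric, so they do not all vanish on an open set of jets. Hence $\int_DP_w\,dv$ is not constant on the small compactly supported perturbations of $h$. Choose a symmetric tensor $\ell$, supported in the interior of $D$, so that $|\ell|<\varepsilon/4$, so that $h+\ell$ is a metric with $\tau_{h+\ell}>0$ on $D$, and so that
$$I:=\int_DP_w(h+\ell)dv_{h+\ell}-\int_DP_w(h)dv_h\ne0\,.$$
Let $g_r'$ be obtained from $g_r$ by adding $\ell_{ab}(x/r)dx^adx^b$ at each of the $n$ centers. Where the two metrics differ, $\tau_{g_r'}$ is bounded below by a positive multiple of $r^{-2}$. So $g_r'\in\NN_\varepsilon(g)$ for small $r$. By homogeneity,
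$$\int_MP(g_r')dv_{g_r'}-\int_MP(g_r)dv_{g_r}=nr^{m-w}\{I+o(1)\}\,.$$
This is unbounded because $nr^{m-w}\ge r^{2-w}/C_g$.
\end{proof}

We can now prove Theorem \ref{thm1.3}. Under Condition (3), the functional is a linear combination of the volume and the Euler characteristic. So (3) implies (1), and clearly (1) implies (2).

Assume (2). Subtracting the null homogeneous parts of $P$ changes the functional by a constant. Suppose that what remains is not a constant, and let $w\ge2$ be its highest weight. Lemma \ref{lem6.2} excludes $w\ge4$. If $w=2$, the remainder is $c_0+c_2\tau$ with $c_2\ne0$. The volume is bounded on $\NN_\varepsilon(g)$, while the total scalar curvature is unbounded there by Theorem \ref{thm1.2} (2). This is again a contradiction. Thus $P$ is a constant plus a sum of null invariants, and (3) follows from Theorem \ref{thm6.1}. \qed

\end{document}
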